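\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\sa}{{\mathrm{sa}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\eu}{{\mathrm{eu}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\dr}{\dim_{\mathrm{Rok}}}
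\newcommand{\drc}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}

\title[The range of Rokhlin dimension]{The range of Rokhlin dimension
for finite group actions on simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We determine the possible Rokhlin dimensions of actions of a nontrivial
finite group on simple separable unital C*-algebras.
There is such an action with Rokhlin dimension~$k$
and with Rokhlin dimension with commuting towers~$d$
if and only if $k = d = 0$ or $1 \leq k \leq d \leq \infty.$
The algebra can be taken to be an AH~algebra with a unique tracial state.
On AF~algebras there is a further restriction:
the dimension with commuting towers is never odd.
Every even value occurs on a simple AF~algebra.
For every compact Lie group of positive dimension,
we show that both dimensions take all positive integer values
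on simple unital AH~algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Rokhlin dimension was defined by Hirshberg, Winter, and
Zacharias~\cite{HWZ} as a substitute for the Rokhlin property
which does not require projections.
Gardella~\cite{Ga} extended it to compact groups.
It has two versions, $\dr (\af)$ and $\drc (\af),$
the second of which requires the towers to commute.
A basic problem about these invariants, and the subject of~\cite{HP2},
is to find the values they take on simple C*-algebras.
In this paper we solve that problem for finite groups.

On commutative algebras all values occur, by the Borsuk-Ulam Theorem.
On simple algebras the evidence has been mixed.
Outer actions of $\Z_2$ on unital Kirchberg algebras
have $\dr (\af) \leq 1$ by~\cite{BEMSW},
and strongly outer actions of finite groups
on a large class of Jiang-Su stable algebras
have $\dr (\af) \leq 2$ by~\cite{GHV}.
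We know of no earlier action of a finite group on a simple C*-algebra
with $2 < \dr (\af) < \infty.$
For actions of~$\Z,$ even $\drc$ takes no finite value
larger than~$2$~\cite{Va}.
In the other direction,
Gardella, Hirshberg, and Santiago~\cite{GHS} found an action of $\Z_2$
on an AF~algebra whose two dimensions are finite and different.
The closest earlier result is that of Hirshberg and Phillips~\cite{HP2}.
They show that $\drc$ takes arbitrarily large finite values,
for finite groups on simple AF~algebras
and for compact Lie groups on simple AH~algebras.
Their lower bounds, like the obstructions in~\cite{HP1},
come from powers of the augmentation ideal acting on equivariant K-theory.
This method is sharp for the circle,
but for finite groups it leaves a gap between the upper and lower bounds.

Our starting point is Example~4.1 of Phillips~\cite{Ph}.
There the antipodal map of $S^{2 m}$ is turned into an action
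on a simple AF~algebra,
using a direct system in which each map consists of
one copy of the identity and many evaluations along orbits.
The evaluations make the limit simple and~AF,
while the one copy of the identity preserves the torsion in the
K-theory of $\R P^{2 m}.$
We use such a summand to carry the Borsuk-Ulam Theorem itself into
the direct limit.
For towers which need not commute,
the summand has to be protected by twisting the evaluations
with line bundles, as Villadsen does in~\cite{Vi}.
For any nontrivial finite group~$G,$ we obtain the following.
\begin{itemize}
\item
The pairs $(\dr (\af), \drc (\af))$ which come from actions of $G$
on simple separable unital C*-algebras are exactly
$(0, 0)$ and the pairs $(k, d)$ with $1 \leq k \leq d \leq \infty.$
See Theorem~\ref{T:Range}.
\item
Every value of $\drc$ occurs on a simple unital AH~algebra
with no dimension growth, and on a unital Kirchberg algebra.
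See Proposition~\ref{P:NoGrowth} and Remark~\ref{R:Kirchberg}.
\item
The values of $\drc$ on simple unital AF~algebras are exactly
$0, 2, 4, \ldots$ and~$\infty.$
Odd values do not occur even on nonsimple unital AF~algebras.
In particular, on an AF~algebra,
$\drc (\af) \leq 1$ implies the Rokhlin property.
See Theorem~\ref{T:AF}.
\item
For $G = \Z_2,$ the action in Example~4.1 of~\cite{Ph}
has $\drc (\af) = 2 m.$
See Remark~\ref{R:Phillips}.
\end{itemize}

Section~\ref{Sec:Prelim} recalls the definitions
and proves a lower bound for each of the two dimensions.
The examples are in Section~\ref{Sec:Exs}.
Section~\ref{Sec:AF} excludes odd values on AF~algebras.
In Section~\ref{Sec:Lie} we adapt the examples
to compact Lie groups of positive dimension,
and Section~\ref{Sec:Qst} lists some questions which remain.

We write $\Z_n$ for $\Z / n \Z.$
For a C*-algebra~$A,$ we set $A_{\infty} = l^{\infty} (\N, A) / c_0 (\N, A),$
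and $T (A)$ is the set of tracial states.
An action on $A$ and the induced action on $A_{\infty}$ have the same name.
Murray-von Neumann equivalence is written $\sim.$
In a direct system of algebras with actions,
the maps are understood to be unital, injective, and equivariant,
and the terms are regarded as subalgebras of the limit.
For a Hermitian vector bundle $\xi$ over~$X,$
the algebra of continuous endomorphisms of $\xi$ is $\Gamma (X, \End (\xi)).$
We suppress pullbacks along coordinate projections.

\section{Rokhlin dimension and two lower bounds}\label{Sec:Prelim}

In this section $G$ is a nontrivial compact Lie group, possibly finite.
The following definition is from~\cite{HWZ} and~\cite{Ga}.

\begin{dfn}\label{D:Rok}
Let $\af$ be an action of $G$ on a separable unital C*-algebra~$A.$
Then $\dr (\af) \leq d$ if there are
equivariant completely positive contractive order zero maps
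$\ph_0, \ldots, \ph_d \colon C (G) \to A_{\infty} \cap A'$
with $\sum_{j = 0}^d \ph_j (1) = 1.$
If the maps can be chosen to have commuting ranges,
then $\drc (\af) \leq d.$
\end{dfn}

Clearly $\dr (\af) \leq \drc (\af),$
and if the first is zero then so is the second.
For finite~$G,$ the inequality $\dr (\af) \leq d$ says that
for every finite set $F \subset A$ and every $\ep > 0$
there are positive contractions $f_0, \ldots, f_d \in A$ such that:
\begin{enumerate}
\item[(R1)]
$\| f_j \af_g (f_j) \| < \ep$ for all $j$ and all $g \neq 1.$
\item[(R2)]
$\big\| 1 - \sum_{j = 0}^d \sum_{g \in G} \af_g (f_j) \big\| < \ep.$
\item[(R3)]
$\| [f_j, a] \| < \ep$ for all $j$ and all $a \in F.$
\end{enumerate}
For $\drc (\af) \leq d$ one also requires:
\begin{enumerate}
\item[(R4)]
$\| [f_i, \af_g (f_j)] \| < \ep$ for all $i,$ $j,$ and~$g.$
\end{enumerate}

\begin{ntn}\label{N:Join}
Let $E_d$ be the join of $d + 1$ copies of~$G.$
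Its points are formal convex combinations $\sum_{j = 0}^d t_j g_j,$
and $G$ acts freely by left translation.
We regard $E_d$ as a subspace of $E_{d + 1}.$

We fix a subgroup $H \subset G$ of prime order~$p.$
If $\dim (G) > 0,$ we choose a circle $\T \subset G$
and take $H = \{ \pm 1 \} \subset \T.$
The representation ring of $H$ is $R (H) = \Z [\chi] / (\chi^p - 1),$
and we set $u = 1 - \chi.$
\end{ntn}

If $G$ is finite, then $E_d$ is a $(d - 1)$-connected simplicial complex
of dimension~$d,$ and $G$ permutes its open simplices freely.
We will often use the following fact, proved by induction over the cells:
if a finite group freely permutes the cells of a complex
of dimension at most~$d,$
then the complex maps equivariantly to every $(d - 1)$-connected space
on which the group acts.

The next lemma is well known; compare \cite{HP1} and~\cite{Ga}.

\begin{lem}\label{L:Join}
We have $\drc (\af) \leq d$ if and only if there is a
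unital equivariant homomorphism $C (E_d) \to A_{\infty} \cap A'.$
This holds if $A = \varinjlim A_n$ and for every $n$ there is a
unital equivariant homomorphism from $C (E_d)$ to the center of~$A_n.$
\end{lem}

\begin{proof}
By~\cite{WZ}, completely positive contractive order zero maps on $C (G)$
correspond to homomorphisms on $C_0 ( (0, 1] \times G).$
Thus $d + 1$ such maps with commuting ranges correspond to a
unital homomorphism on the algebra of continuous functions
on the product of $d + 1$ cones over~$G.$
The equation $\sum_j \ph_j (1) = 1$ says that it factors through
the subset where $\sum_j t_j = 1,$ which is~$E_d.$
The second statement follows from the first.
\end{proof}

The lower bound for $\drc$ uses equivariant K-theory~\cite{Se}.
For a C*-algebra $D$ with an action of~$H,$
identify the $R (H)$-module $K_0^H (D)$ with $K_0 (D \rtimes H),$
and let $\ind \colon K_0 (D) \to K_0^H (D)$
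be induced by the inclusion of $D$ in $D \rtimes H.$
On vector bundles it is given by $\xi \mapsto \bigoplus_{h \in H} h^* \xi.$
If $D$ is unital, $[1] \in K_0^H (D)$ is the image of
$1 \in R (H) = K_0^H (\C).$
The following conditions are elementary relatives of the
filtration of equivariant KK-theory by joins studied in~\cite{AK}.

\begin{dfn}\label{D:Kd}
Let $D$ be a unital C*-algebra with an action of~$H.$
We say that $D$ satisfies $(K_{2 m - 1})$ if $u^m [1] = 0,$
and that $D$ satisfies $(K_{2 m})$ if $u^m [1] \in \ind (K_0 (D)).$
\end{dfn}

\begin{lem}\label{L:Pass}
Let $x \in R (H).$
Each of the properties $x [1] = 0$ and $x [1] \in \ind (K_0 (D))$
passes from the domain to the codomain
of a unital $H$-equivariant homomorphism.
If $A = \varinjlim A_n$ and $A_{\infty}$ has one of these properties,
then some $A_n$ has the same property.
\end{lem}

\begin{proof}
The first statement is naturality.
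For the second, write $x = [e_{+}] - [e_{-}]$
for projections $e_{\pm}$ in matrix algebras over $C^* (H).$
Then $x [1] \in \ind (K_0 (D))$ if and only if there are
projections $f_{\pm}$ in matrix algebras over~$D,$ and $l \in \N,$
such that
$e_{+} \oplus f_{-} \oplus 1_l \sim e_{-} \oplus f_{+} \oplus 1_l$
over $D \rtimes H.$
The property $x [1] = 0$ is the same with $f_{\pm} = 0.$
Approximate solutions of these relations can be perturbed to exact ones.
Since $A_{\infty} \rtimes H = (A \rtimes H)_{\infty},$
a solution for $A_{\infty}$ gives one for~$A,$ and then one for some~$A_n.$
\end{proof}

\begin{lem}\label{L:KBU}
Let $G$ be finite.
\begin{enumerate}
\item\label{L:KBU:1}
For $d \geq 0,$ the algebra $C (E_d)$ satisfies~$(K_d).$
\item\label{L:KBU:2}
If $d \geq 1$ and $U$ is a finite dimensional unitary representation of~$H$
with $p \nmid \dim (U),$
then $C (E_d, \End (U))$ does not satisfy~$(K_{d - 1}).$
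\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ act on $S^{2 m - 1} \subset \C^m$ by multiplication by~$\chi.$
The Thom isomorphism gives $K_H^0 (S^{2 m - 1}) = R (H) / (u^m).$
(See Section~2.7 of~\cite{At}.)

We prove~(\ref{L:KBU:1}).
If $d = 2 m - 1,$ then $E_d$ maps $H$-equivariantly to $S^{2 m - 1},$
so $u^m [1] = 0.$
If $d = 2 m,$ then for the same reason $u^m [1]$ vanishes on the
$(d - 1)$-skeleton (which is empty if $m = 0$).
So $u^m [1]$ comes from the complement of the skeleton,
which has the form $H \times O.$
For $C_0 (H \times O)$ the map $\ind$ is surjective,
being induced by the diagonal inclusion in $M_p (C_0 (O)).$
Naturality of $\ind$ gives~$(K_d).$

We prove~(\ref{L:KBU:2}).
Let $\rho = \sum_{j = 0}^{p - 1} \chi^j.$
We claim that for $m \geq 0$ we have
\begin{equation}\label{Eq:Cyc}
u^m [U] \notin (u^{m + 1}) + \Z \rho.
\end{equation}
Set $\zeta = e^{2 \pi i / p},$
and map $R (H)$ to the domain $\Z [\zeta]$ by $\chi \mapsto \zeta.$
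This map kills~$\rho.$
If (\ref{Eq:Cyc}) were false,
the image of $[U]$ would be divisible by $1 - \zeta.$
But its class in $\Z [\zeta] / (1 - \zeta) \cong \Z_p$
is $\dim (U) \neq 0.$
This proves the claim.

Morita equivalence identifies $K_0^H (C (E_d, \End (U)))$
with $K_H^0 (E_d),$ respecting $\ind$ and taking $[1]$ to~$[U].$
Suppose that $(K_{d - 1})$ holds.
If $d = 2 m + 1,$ pull back along an equivariant map
$S^{2 m + 1} \to E_d.$
Since $K^0 (S^{2 m + 1}) = \Z \cdot 1$ and $\ind (1) = \rho,$
we contradict~(\ref{Eq:Cyc}).
If $d = 2 m,$ let $\Sigma$ be the $d$-skeleton
of a free equivariant cell structure on $S^{2 m + 1}.$
It maps equivariantly to~$E_d,$ so $u^m [U]$ vanishes on~$\Sigma.$
The complement of $\Sigma$ is a disjoint union
of copies of $H \times \R^{2 m + 1},$ and so has zero~$K_H^0.$
Therefore $u^m [U]$ vanishes on $S^{2 m + 1},$
again contradicting~(\ref{Eq:Cyc}).
\end{proof}

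\begin{prp}\label{P:LowerC}
Let $G$ be finite, let $d \geq 1,$
and let $\af$ be a direct limit action on a separable algebra
$A = \varinjlim A_n.$
Suppose that for every $n$ there is a unital equivariant homomorphism
$A_n \to C (E_d, \End (U_n)),$
where $U_n$ is a finite dimensional unitary representation
with $p \nmid \dim (U_n).$
Then $\drc (\af) \geq d.$
\end{prp}

\begin{proof}
Otherwise $A_{\infty}$ satisfies $(K_{d - 1}),$
by Lemmas \ref{L:Join}, \ref{L:Pass}, and~\ref{L:KBU}(\ref{L:KBU:1}).
By Lemma~\ref{L:Pass}, so does some $C (E_d, \End (U_n)).$
This contradicts Lemma~\ref{L:KBU}(\ref{L:KBU:2}).
\end{proof}

The lower bound for $\dr$ uses \v{C}ech cohomology~$\check{H}^*,$
always with coefficients in~$\Z_p.$
For $w \in \check{H}^* (B H)$ and a metrizable free $H$-space~$X,$
let $w (X) \in \check{H}^* (X / H)$ be the pullback of $w$
along the classifying map.
These classes are natural for equivariant maps.
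We write $\eu (\xi)$ for the nonequivariant Euler class mod~$p$
of a complex vector bundle~$\xi.$

\begin{lem}\label{L:HBU}
For every $k \geq 1$ there is a homogeneous class $w \in \check{H}^* (B H)$
with $w (E_k) \neq 0$ and $w (E_{k - 1}) = 0.$
\end{lem}

\begin{proof}
If $G$ is finite, take a nonzero element of
$\check{H}^k (B H) \cong \Z_p.$
The map $\check{H}^k (B H) \to \check{H}^k (E_k / H)$ is injective
because $E_k$ is $(k - 1)$-connected,
while $E_{k - 1} / H$ has dimension $k - 1.$

Otherwise $p = 2.$
Let $v$ generate $\check{H}^1 (B H).$
By compactness $v (E_{k - 1})$ is nilpotent,
so there is a largest $l \geq 0$ with $v^l (E_{k - 1}) \neq 0.$
Set $w = v^{l + 1}.$
If $w (E_k) = 0,$ the Gysin sequence of the double cover shows that
$v^l (E_k)$ is the transfer of some $y \in \check{H}^l (E_k).$
The inclusion $E_{k - 1} \to E_k$ is null homotopic,
so $y$ restricts to a scalar multiple of~$1.$
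The transfer of $1$ is $2 = 0.$
Thus $v^l (E_{k - 1}) = 0,$ a contradiction.
\end{proof}

The next proof combines Villadsen's use of the Euler class~\cite{Vi}
with the classical cup product argument for zero sets
of equivariant maps, which goes back to~\cite{Ya}.
(Villadsen's construction is used in~\cite{ELN} for a problem of similar
flavor, bounding the number of generators from below.)
Here $1$ also denotes the trivial line bundle with the trivial action.

\begin{thm}\label{T:Lower}
For every $k \geq 1$ there is $m = m (G, k) \in \N$
with the following property.
Let $\af$ be a direct limit action of $G$ on a separable algebra
$A = \varinjlim A_n.$
Suppose that for every $n$ there are
a finite complex $Z_n$ with the trivial action,
an equivariant Hermitian vector bundle $\eta_n$ over $Z_n$
with $\eu (\eta_n)^m \neq 0,$
and a unital equivariant homomorphism
\[
A_n \to \Gamma (E_k \times Z_n, \, \End (1 \oplus \eta_n)).
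\]
Then $\dr (\af) \geq k.$
\end{thm}

\begin{proof}
Choose an equivariant embedding $\iota$ of $G$
in a finite dimensional real representation~$V_0.$
(Use a faithful matrix representation,
with $G$ acting on matrices by left multiplication.)
Set $V = (\R \oplus V_0)^k$ and $m = \dim (V).$
The formula
$\sum_j t_j g_j \mapsto (t_j, \, t_j \iota (g_j))_{j = 0}^{k - 1}$
identifies $E_{k - 1}$ with an invariant compact set $P \subset V.$
Let $w$ be as in Lemma~\ref{L:HBU}.
By continuity of \v{C}ech cohomology,
$P$ has a compact $H$-invariant neighborhood $P'$
on which $H$ acts freely and such that $w (P') = 0.$
Let $O$ be the interior of~$P'.$

Suppose that $\dr (\af) \leq k - 1,$
and let $\ph_0, \ldots, \ph_{k - 1}$ be as in Definition~\ref{D:Rok}.
The function $(1, \iota)$ is an invariant element of
$C (G)_{\sa} \otimes (\R \oplus V_0).$
So
\[
a = \big( (\ph_j \otimes \id) (1, \iota) \big)_{j = 0}^{k - 1}
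  \in (A_{\infty})_{\sa} \otimes V
\]
is invariant.
Write $C^* (1, a)$ for the unital C*-algebra generated by
the $m$ coefficients of~$a.$
By the Stone-Weierstrass Theorem,
it contains the range of the homomorphism on $C_0 ( (0, 1] \times G)$
associated with each~$\ph_j.$
A character $\omega$ of $C^* (1, a)$ therefore determines
$k$ points $t_j g_j$ of the cone over~$G,$ and $\sum_j t_j = 1.$
That is, $(\omega \otimes \id) (a) \in P.$

Lift $a$ to a bounded sequence of elements
$a^{(i)} \in \bigcup_n (A_n)_{\sa} \otimes V.$
By averaging, we may assume that they are $H$-invariant.
We claim that, for some~$i,$
every character of $C^* (1, a^{(i)})$ sends $a^{(i)}$ into~$O.$
If not, choose for each $i$ a character for which this fails.
Their limit along a free ultrafilter gives
a character of $C^* (1, a)$ which sends $a$ into $V \setminus O.$
This is impossible, and the claim follows.

Fix such an~$i,$ and fix $n$ with $a^{(i)} \in A_n \otimes V.$
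Set $X = E_k \times Z_n.$
Let $b$ be the image of $a^{(i)}$ in
$\Gamma (X, \End (1 \oplus \eta_n))_{\sa} \otimes V,$
and let $s$ be the unit section of the summand~$1.$
Write
\[
b (x) s (x) = s (x) \otimes \beta (x) + \sigma (x),
\]
where $\beta \colon X \to V$ is an $H$-equivariant continuous map
and $\sigma$ is an $H$-invariant section of $\eta_n \otimes_{\R} V.$
If $\sigma (x) = 0,$ then $s (x)$ is an eigenvector
of all the coefficients of $b (x).$
These are selfadjoint,
so the corresponding vector state gives a character of $C^* (1, a^{(i)}).$
Therefore $\beta (x) \in O.$
Thus $X$ is the union of the $H$-invariant open sets
\[
O_1 = \beta^{-1} (O)
\qquad {\mbox{and}} \qquad
O_2 = \{ x \in X \colon \sigma (x) \neq 0 \}.
\]
The class $w (X)$ vanishes on $O_1 / H.$
The Euler class $c$ of the bundle $(\eta_n \otimes_{\R} V) / H$
over $X / H$ vanishes on $O_2 / H.$
Hence $w (X) c = 0.$

On the other hand, $X / H = (E_k / H) \times Z_n$
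and $w (X) = w (E_k) \otimes 1.$
The space $E_k / H$ is connected,
and the restriction of $c$ to a copy of $Z_n$ is $\eu (\eta_n)^m.$
So the K\"{u}nneth component of $w (X) c$ in
$\check{H}^{\deg (w)} (E_k / H) \otimes \check{H}^* (Z_n)$
is $w (E_k) \otimes \eu (\eta_n)^m,$ which is not zero.
This is a contradiction.
\end{proof}

\section{Actions with prescribed dimensions}\label{Sec:Exs}

In this section $G$ is a nontrivial finite group,
with left regular representation~$\lambda.$
Let $T_n$ be the direct sum of the trivial representation
and $n$ copies of~$\lambda.$
For $G = \Z_2,$ these are the representations used
in Example~4.1 of~\cite{Ph}.
They can be almost filled by two overlapping towers,
by an interlacing of the kind found in \cite{HWZ} and~\cite{BEMSW}.

\begin{lem}\label{L:Two}
Let $\gamma$ be the conjugation action of $G$ on $\End (T_n).$
There are positive contractions $f_0, f_1 \in \End (T_n)$
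such that $f_j \gamma_g (f_j) = 0$ for $j = 0, 1$ and $g \neq 1,$
and such that
$\big\| 1 - \sum_{g \in G} \gamma_g (f_0 + f_1) \big\| \leq 1 / (n + 1).$
\end{lem}

\begin{proof}
Write
$T_n = I_0 \oplus \cdots \oplus I_n \oplus J_1 \oplus \cdots \oplus J_n,$
where each $I_i$ is the trivial representation
and each $J_i$ is its complement in~$\lambda.$
Both $I_{i - 1} \oplus J_i$ and $J_i \oplus I_i$ are copies of~$\lambda.$
Choose rank one projections $e_i$ and $e_i'$ whose translates
add up to the projections on these two subspaces.
Set
\[
f_0 = \sum_{i = 1}^n \Big( 1 - \frac{i}{n + 1} \Big) e_i
\qquad {\mbox{and}} \qquad
f_1 = \sum_{i = 1}^n \frac{i}{n + 1} e_i'.
\]
Each of these has orthogonal translates.
The sum of all the translates is $1$ on every~$J_i$
and is $n / (n + 1)$ on every~$I_i.$
\end{proof}

The algebras in the main example have two summands,
one for each lower bound in Section~\ref{Sec:Prelim}.

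\begin{exa}\label{E:Main}
Let $1 \leq k \leq d \leq \infty,$ with $k$ finite,
and let $m = m (G, k)$ be as in Theorem~\ref{T:Lower}.
Let $W = E_d$ if $d$ is finite, and let $W$ be a point if $d = \infty.$
We construct by induction finite complexes~$Z_n$ with the trivial action,
equivariant Hermitian bundles $\eta_n$ over~$Z_n,$
and unitary representations $U_n$ of~$G.$
From these we form
\[
A_n = \Gamma (E_k \times Z_n, \, \End (1 \oplus \eta_n))
      \oplus C (W, \End (U_n)),
\]
with its natural action of~$G.$
This is the endomorphism algebra of an equivariant bundle $\xi_n$
over $X_n = (E_k \times Z_n) \amalg W.$
We fix a metric on each~$X_n.$

Let $Z_1$ be a point, and take $\eta_1 = 0$ and $U_1 = \C.$
Suppose that the first $n$ stages have been constructed.
Choose a finite invariant set $S_n \subset X_n$
whose image in $X_j$ under the coordinate projection
is $\frac{1}{n}$-dense for all $j \leq n.$
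Let $R_n$ be a direct sum of copies of the representation
$\bigoplus_{x \in S_n} (\xi_n)_x.$
We take the number of copies to be divisible by~$p,$
and so large that $\dim (R_n)$ is at least $n$ times
the dimension of any fiber of~$\xi_n.$
Evaluation on $S_n$ gives a unital equivariant homomorphism
$\pi_n \colon A_n \to \End (R_n).$
Let $L_n$ be the tautological line bundle over $\C P^{m \dim (R_n)},$
and set
\[
Z_{n + 1} = Z_n \times \C P^{m \dim (R_n)},
\]
\[
\eta_{n + 1} = \eta_n \oplus (R_n \otimes L_n),
\qquad {\mbox{and}} \qquad
U_{n + 1} = (U_n \oplus R_n) \otimes T_n.
\]
For $a = (b, c) \in A_n,$ define
\[
\ph_n (a) = \big( b \oplus (\pi_n (a) \otimes 1_{L_n}), \,\,
                 (c \oplus \pi_n (a)) \otimes 1_{T_n} \big) \in A_{n + 1}.
\]
Then $\ph_n$ is unital, injective, and equivariant.
Let $\af$ be the resulting action on $A = \varinjlim A_n.$
\end{exa}

\begin{prp}\label{P:Main}
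The algebra and action of Example~\ref{E:Main}
have the following properties.
\begin{enumerate}
\item\label{P:Main:1}
$A$ is a simple unital AH~algebra, and $T (A)$ has exactly one element.
\item\label{P:Main:2}
$\dr (\af) = k.$
\item\label{P:Main:3}
$\drc (\af) = d.$
\end{enumerate}
\end{prp}

\begin{proof}
By construction $A$ is a unital AH~algebra.
Let $a \in A_j$ be nonzero.
For $n \geq j$ and $x \in X_n,$
the value at $x$ of the image of $a$ in $A_n$
has as a direct summand the value of $a$ at the image of $x$ in~$X_j.$
So $\pi_n (a) \neq 0$ for large~$n.$
The image of $a$ in $A_{n + 1}$ then vanishes nowhere,
and so generates $A_{n + 1}$ as an ideal.
Every nonzero ideal of $A$ meets some~$A_j,$ so $A$ is simple.

A tracial state on $A_{n + 1}$ is an average of
normalized traces of fibers.
By the choice of $\dim (R_n),$ its restriction to $A_n$ has the form
$\frac{n}{n + 1} \tr \circ \pi_n + \frac{1}{n + 1} \tau$
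with $\tau \in T (A_n).$
So the restrictions to $A_n$ of two tracial states on $A$
are within $2 / (n + 1)$ of each other.
Letting $n \to \infty$ proves uniqueness.
Existence is clear, so (\ref{P:Main:1}) holds.

We prove~(\ref{P:Main:2}).
The class
$\eu (\eta_n)^m = \prod_{j < n} \eu (L_j)^{m \dim (R_j)}$
generates the top cohomology group of~$Z_n.$
Theorem~\ref{T:Lower},
applied to the projections on the first summands,
gives $\dr (\af) \geq k.$
For the reverse inequality, let $x_j \in C (E_k)$ be
the barycentric coordinate of the vertex $1$ in the $j$-th copy of~$G.$
Let $f_0, f_1 \in \End (T_n)$ be as in Lemma~\ref{L:Two},
and set $f_j = 0$ for $2 \leq j \leq k.$
The elements $(x_j \cdot 1, \, 1 \otimes f_j) \in A_{n + 1},$
for $0 \leq j \leq k,$ commute with $\ph_n (A_n).$
Each has orthogonal translates,
and the sum of all the translates is within $1 / (n + 1)$ of~$1.$
As $n$ is arbitrary, we obtain (R1), (R2), and~(R3).

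We prove~(\ref{P:Main:3}).
By induction, $\dim (U_n) \equiv 1 \pmod{p}.$
If $d$ is finite, Proposition~\ref{P:LowerC},
applied to the projections on the second summands,
gives $\drc (\af) \geq d.$
Since $E_k \subset E_d,$ the space $X_n$ maps equivariantly to~$E_d,$
so Lemma~\ref{L:Join} gives $\drc (\af) \leq d.$
If $d = \infty,$ the second summand is $\End (U_n),$
which is a unital invariant subalgebra of $C (E_l, \End (U_n))$
for every~$l.$
So Proposition~\ref{P:LowerC} gives $\drc (\af) \geq l$ for every~$l.$
\end{proof}

\begin{thm}\label{T:Range}
Let $G$ be a nontrivial finite group,
and let $k, d \in \{ 0, 1, 2, \ldots, \infty \}.$
Then the following are equivalent:
\begin{enumerate}
\item\label{T:Range:1}
Some action $\af$ of $G$ on a simple separable unital C*-algebra
has $\dr (\af) = k$ and $\drc (\af) = d.$
\item\label{T:Range:2}
There is such an action on a simple unital AH~algebra
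with a unique tracial state.
\item\label{T:Range:3}
Either $k = d = 0$ or $1 \leq k \leq d.$
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (\ref{T:Range:2}) implies~(\ref{T:Range:1}).
That (\ref{T:Range:1}) implies~(\ref{T:Range:3})
was noted after Definition~\ref{D:Rok}.
Assume~(\ref{T:Range:3}).
If $k = 0,$ use the infinite tensor product of copies of
conjugation by~$\lambda,$ which has the Rokhlin property.
If $k = \infty,$ use the trivial action on a UHF~algebra.
All other cases are covered by Proposition~\ref{P:Main}.
\end{proof}

To prescribe $\drc$ alone, the line bundles are not needed.

\begin{exa}\label{E:NoGrowth}
Let $1 \leq d < \infty.$
Carry out the construction of Example~\ref{E:Main}
without the first summands.
Thus $X_n = E_d$ and $A_n = C (E_d, \End (U_n)),$
and $\ph_n (c) = (c \oplus \pi_n (c)) \otimes 1_{T_n}.$
\end{exa}

\begin{prp}\label{P:NoGrowth}
The algebra and action of Example~\ref{E:NoGrowth}
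have the following properties.
\begin{enumerate}
\item\label{P:NoGrowth:1}
$A$ is a simple unital AH~algebra with no dimension growth
and exactly one tracial state.
\item\label{P:NoGrowth:2}
$\dr (\af) = 1$ and $\drc (\af) = d.$
\item\label{P:NoGrowth:3}
If $d$ is even, then $A$ is an AF~algebra.
\end{enumerate}
\end{prp}

\begin{proof}
The proof of Proposition~\ref{P:Main} gives~(\ref{P:NoGrowth:1}),
$\drc (\af) = d,$ and $\dr (\af) \leq 1.$
Since $d \neq 0,$ we have $\dr (\af) \neq 0.$

It follows from~(\ref{P:NoGrowth:1}) and~\cite{BDR}
that $A$ has real rank zero and stable rank one.
Simple unital AH~algebras with no dimension growth and real rank zero
have weakly unperforated $K_0$-groups with the Riesz property,
and are classified by scaled ordered K-theory
(\cite{EG}, \cite{Da2}, \cite{Go}).
If $d$ is even, then $E_d$ is homotopy equivalent to a wedge of
even dimensional spheres.
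So $K_1 (A) = 0$ and $K_0 (A)$ is torsion free.
By~\cite{EHS}, there is a simple unital AF~algebra with
the same invariant as~$A,$ and (\ref{P:NoGrowth:3}) follows.
\end{proof}

\begin{rmk}\label{R:Kirchberg}
In Example~\ref{E:NoGrowth},
the action $\af \otimes \id$ on the Kirchberg algebra
$A \otimes {\mathcal{O}}_{\infty}$ also has $\drc (\af \otimes \id) = d.$
Indeed, the unital map $\C \to {\mathcal{O}}_{\infty}$
is a KK-equivalence,
so $A_n \otimes {\mathcal{O}}_{\infty}$ does not satisfy $(K_{d - 1}),$
and the same proof applies.
\end{rmk}

\begin{rmk}\label{R:Phillips}
For $G = \Z_2,$ the space $E_d$ is $S^d$ with the antipodal action.
The matrix sizes in Example~4.1 of~\cite{Ph} are odd.
So Lemma~\ref{L:Join} and Proposition~\ref{P:LowerC} show that
the action constructed there from $S^{2 m}$ has $\drc (\af) = 2 m.$
\end{rmk}

\section{Odd values do not occur on AF algebras}\label{Sec:AF}

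The goal of this section is the following theorem.

\begin{thm}\label{T:AF}
Let $G$ be a nontrivial finite group.
If $\af$ is an action of $G$ on a unital AF~algebra,
then $\drc (\af)$ is even or infinite.
All of the values $0, 2, 4, \ldots$ and $\infty$
occur on simple unital AF~algebras.
\end{thm}

Given a homomorphism on $C (E_d)$ as in Lemma~\ref{L:Join},
with $d$ odd, we will alter it so that its spectrum misses
a point of every $d$-simplex.
The K-theoretic obstruction lies in a $K_1$-group which vanishes.
However, this only helps after many point evaluations have been added.
We make room for them by first proving
a form of the tracial Rokhlin property.

Throughout, $A$ is a unital AF~algebra with an action $\af$ of~$G,$
and $B = A_{\infty} \cap A'.$
We call a subalgebra of $B$ {\emph{matricial}} if it has the form
$\prod_n F_n / \bigoplus_n F_n$
for finite dimensional unital subalgebras $F_n \subset A.$
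It need not be invariant.
By its {\emph{blocks}} we mean the simple summands of the algebras~$F_n.$
Finite orthogonal families of projections lift to $\prod_n F_n.$
One projection is equivalent to a subprojection of another
exactly when the corresponding inequality of ranks holds
in all blocks of $F_n$ for all large~$n.$

\begin{lem}\label{L:Matricial}
Every finite subset of $B$ is contained in a matricial subalgebra.
Moreover, $K_1 (e B e) = 0$ for every projection $e \in B.$
\end{lem}

\begin{proof}
Write $A$ as the closure of an increasing union of
finite dimensional unital subalgebras~$D_l.$
Let $(b_n)$ represent an element of~$B.$
Averaging over the unitary group of $D_l$ shows that
${\mathrm{dist}} (b_n, \, A \cap D_l') \to 0$ for each~$l,$
and also that $\bigcup_j (D_j \cap D_l')$ is dense in $A \cap D_l'.$
Given finitely many such sequences,
take $F_n = D_{j (n)} \cap D_{l (n)}',$
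with $l (n) \to \infty$ sufficiently slowly and $j (n)$ sufficiently large.
This proves the first statement.

A unitary over $e B e$ thus lies in a matrix algebra over a corner
of a matricial subalgebra.
It lifts to a sequence of unitaries in finite dimensional algebras.
These have logarithms of norm at most~$\pi,$
so the given unitary is an exponential.
\end{proof}

Statements like the next one are familiar from the study of
almost multiplicative maps, as in~\cite{GL}.
We include a proof.

\begin{lem}\label{L:Cut}
Let $a_1, \ldots, a_s \in B$ be commuting selfadjoint contractions.
Then there are orthogonal projections $q, q' \in B,$
commuting with all the~$a_j,$ such that
$a_1 q \geq 0,$ $a_1 q' \leq 0,$
and $\tau (1 - q - q') = 0$ for all $\tau \in T (B).$
\end{lem}

\begin{proof}
We claim that for every $\ep > 0$ there is $\delta > 0$
such that, for any $r$ and any selfadjoint contractions
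$a_1, \ldots, a_s \in M_r$ with $\| [a_i, a_j] \| < \delta$
for all $i$ and~$j,$
there are orthogonal projections $q, q' \in M_r$ with
\[
\| [q, a_j] \| \leq \ep, \quad
\| [q', a_j] \| \leq \ep, \quad
q a_1 q \geq - \ep, \quad
q' a_1 q' \leq \ep, \quad
\tr (1 - q - q') \leq \ep.
\]
Here $\tr$ is the normalized trace, with associated norm $\| \cdot \|_2.$

Let $\nu > 0.$
If $\delta$ is small enough, there are commuting selfadjoint contractions
$b_j \in M_r$ with $\| a_j - b_j \|_2 < \nu.$
Indeed, a sequence of counterexamples with $\delta \to 0$
would give commuting elements in a tracial ultraproduct of matrix algebras.
This is a von Neumann algebra,
so these elements are within $\nu / 2$ of linear combinations,
with coefficients in $[-1, 1],$
of one finite family of orthogonal projections.
Lifting the family gives a contradiction.

Partition $[-1, 1]^s$ into $M$ Borel sets of diameter at most $\ep / 4,$
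with $M$ depending only on $s$ and~$\ep.$
Let $S_1, \ldots, S_M \subset \C^r$ be the corresponding
joint spectral subspaces of $(b_1, \ldots, b_s).$
Choose selfadjoint matrices $b_j'$ which are scalar on each~$S_i$
and satisfy $\| b_j - b_j' \| \leq \ep / 4.$
Let $S$ be the spectral subspace of $\sum_j (a_j - b_j)^2$
for $[0, \, \ep^2 / 16].$
Its codimension is at most $16 s \nu^2 r / \ep^2,$
and the restriction of $a_j - b_j'$ to $S$ has norm at most $\ep / 2.$
Let $q$ be the projection on the sum of those spaces $S \cap S_i$
for which $b_1' \geq 0$ on~$S_i,$
and let $q'$ be the projection on the sum of the others.
Both commute with every~$b_j',$ and both have range in~$S.$
This gives the first four estimates.
Also $\tr (1 - q - q') \leq 16 M s \nu^2 / \ep^2,$
which is at most $\ep$ for small~$\nu.$
The claim is proved.

Now put the given elements of $B$ in a matricial subalgebra,
lift them to selfadjoint contractions,
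and apply the claim in every block of~$F_n,$ with $\ep_n \to 0.$
The resulting projections $q, q' \in B$
satisfy the commutation relations and the two inequalities.
For every~$N,$ there are $N$ orthogonal projections in $B$
equivalent to $1 - q - q'.$
So every tracial state vanishes on this projection.
\end{proof}

The next lemma is related to the theorem of~\cite{GHS} that,
under suitable hypotheses, finiteness of $\drc$ implies
the tracial Rokhlin property.
We need the error projection to commute with the given towers.

\begin{lem}\label{L:TRP}
Let $\ph \colon C (E_d) \to B$ be a unital equivariant homomorphism.
Then there are projections $e, q \in B$ such that:
\begin{enumerate}
\item
$e$ is invariant and commutes with the range of~$\ph.$
\item
$\sum_{g \in G} \af_g (q) = 1 - e.$
\item
$\tau (e) = 0$ for all $\tau \in T (B).$
\end{enumerate}
\end{lem}

\begin{proof}
By freeness and compactness, there are continuous functions
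$h_1, \ldots, h_s$ from $E_d$ to $[0, 1]$
such that each $h_i$ has orthogonal translates and $\max_i h_i = 1.$
We construct invariant projections $1 = e_0 \geq e_1 \geq \cdots \geq e_s$
which commute with the range of~$\ph.$

Given $e_{i - 1},$ set $a = e_{i - 1} \ph (h_i).$
Apply Lemma~\ref{L:Cut} with $a_1 = a - \frac{1}{2},$
the remaining elements being $e_{i - 1}$ and
finitely many selfadjoint generators of the range of~$\ph.$
Call the resulting projections $q_i$ and~$q_i'.$
Then $q_i \leq 2 a q_i \leq 2 a.$
So $q_i \leq e_{i - 1},$ and $q_i$ has orthogonal translates.
They all commute with the range of~$\ph,$ since the range is invariant.
Set $e_i = e_{i - 1} - \sum_g \af_g (q_i).$

Take $e = e_s$ and $q = \sum_i q_i.$
The first two conditions are clear.
Let $c_i = \ph \big( (h_i - \frac{1}{2})_{+} \big).$
By the choice of~$q_i',$ we have $q_i' e_{i - 1} c_i = 0.$
Therefore
\[
e c_i \leq (e_{i - 1} - q_i) c_i
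      = (1 - q_i - q_i') e_{i - 1} c_i
      \leq 1 - q_i - q_i'.
\]
So $\tau (e c_i) = 0$ for all $\tau \in T (B).$
Since $\sum_i c_i \geq \frac{1}{2},$ it follows that $\tau (e) = 0.$
\end{proof}

\begin{lem}\label{L:Room}
Let $e$ and $q$ be as in Lemma~\ref{L:TRP}, and let $N \in \N.$
Then there are projections $r_0, r_1, \ldots, r_N \in B$
such that $r_l \sim e$ for $1 \leq l \leq N$ and
$\sum_{l = 0}^N \sum_{g \in G} \af_g (r_l) = 1 - e.$
\end{lem}

\begin{proof}
Set $t = \card (G)$ and $\theta = 1 / (1 + N t^2).$
We claim that there is a matricial subalgebra~$D,$
containing $e$ and all $\af_g (q),$
such that $\tau (e) < \theta$ for all $\tau \in T (D).$
If not, Lemma~\ref{L:Matricial} provides,
for every finite set $F \subset B,$
a state on $B$ which is tracial on $C^* (F)$
and is at least $\theta$ on~$e.$
A cluster point of this net is a tracial state on $B$
which does not vanish on~$e.$
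This proves the claim.

Write $D = \prod_n F_n / \bigoplus_n F_n,$
and lift $e$ and the $\af_g (q)$ to projections with sum~$1.$
For large~$n,$ the lift of $e$ has normalized trace less than $\theta$
in every block of~$F_n,$
since limits of such traces are tracial states on~$D.$
In each of these blocks, the rank of some $\af_g (q)$
is therefore at least $N t$ times the rank of~$e.$
Sorting the blocks according to a choice of~$g,$
we get an orthogonal decomposition $e = \sum_g e_g$ such that
$\af_g (q)$ dominates $N t$ orthogonal projections equivalent to~$e_g.$

Thus, for each~$g,$ the projection $q$ dominates $N t$
orthogonal projections equivalent to $\af_g^{-1} (e_g).$
Choose a second matricial subalgebra which contains $q$
and all the partial isometries involved.
In its blocks, for large~$n,$ we have
\[
\sum_{g \in G} N \cdot \rank (\af_g^{-1} (e_g)) \leq \rank (q).
\]
So there are mutually orthogonal projections $q_{g, l} \leq q,$
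for $g \in G$ and $1 \leq l \leq N,$
with $q_{g, l} \sim \af_g^{-1} (e_g).$
Set
\[
r_0 = q - \sum_{g, l} q_{g, l}
\qquad {\mbox{and}} \qquad
r_l = \sum_{g \in G} \af_g (q_{g, l})
\quad {\mbox{for $1 \leq l \leq N.$}}
\]
The terms defining $r_l$ are orthogonal, so $r_l \sim \sum_g e_g = e.$
The translates of $r_l$ have the same sum as those of $\sum_g q_{g, l}.$
So the sum of all translates of $r_0, \ldots, r_N$
is $\sum_g \af_g (q) = 1 - e.$
\end{proof}

We use the following case of Dadarlat's stable uniqueness theorem.

\begin{thm}[Theorem~A of~\cite{Da}]\label{T:Dad}
Let $X$ be a compact metric space, let $D$ be a separable unital C*-algebra,
and let $\ph, \psi \colon C (X) \to D$ be unital homomorphisms
with the same class in $KK (C (X), D).$
For every finite set $F \subset C (X)$ and every $\ep > 0,$
there are $N \in \N,$ points $x_1, \ldots, x_N \in X,$
and a unitary $v \in M_{N + 1} (D)$ such that, for $f \in F,$
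\[
\big\| \diag (\ph (f), f (x_1), \ldots, f (x_N))
  - v \, \diag (\psi (f), f (x_1), \ldots, f (x_N)) v^* \big\| < \ep.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:AF}]
The positive even values occur by Proposition~\ref{P:NoGrowth}.
The values $0$ and $\infty$ occur on UHF~algebras,
as in the proof of Theorem~\ref{T:Range}.
It remains to show that if $d$ is odd and $\drc (\af) \leq d,$
then $\drc (\af) \leq d - 1.$

Let $\ph \colon C (E_d) \to B$ be as in Lemma~\ref{L:Join},
and let $e$ and $q$ be as in Lemma~\ref{L:TRP}.
If $e = 0$ then $\drc (\af) = 0,$ so assume $e \neq 0.$
Define a unital equivariant homomorphism
$\ph_0 \colon C (E_d) \to e B e$ by $\ph_0 (f) = e \ph (f).$

Let $O_1, \ldots, O_s$ represent the orbits of open $d$-simplices of~$E_d,$
and let $x_0$ be a vertex.
Identify each $O_i$ with~$\R^d,$ with the barycenter at the origin.
Choose $h_i, k_i \in C_0 (O_i),$ with values in $[0, 1],$
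such that $h_i = 1$ on the closed unit ball,
$k_i = 0$ outside this ball, and $k_i (0) = 1.$
Let $F$ be a finite set of selfadjoint contractions
which generates $C (E_d).$

We claim that for every $\ep > 0$ there are
a unital equivariant homomorphism $\psi \colon C (E_d) \to B$
and projections $z_1, \ldots, z_s \in B$ such that,
for all $i$ and all $f \in F,$
\begin{equation}\label{Eq:Hole}
\| \psi (h_i) z_i - z_i \| < \ep, \qquad
\| (1 - z_i) \psi (k_i) \| < \ep, \qquad
\| [z_i, \psi (f)] \| < 4 \ep.
\end{equation}

The subalgebra $\C \cdot 1 + C_0 (O_i)$ of $C (E_d)$ is a copy of $C (S^d),$
whose characters are the evaluations at the points of $O_i \cup \{ x_0 \}.$
Since $d$ is odd, the KK-class of a unital homomorphism from $C (S^d)$
is determined by the image of the generator of $K_1 (C (S^d)).$
For the restriction of~$\ph_0,$ this image is zero
by Lemma~\ref{L:Matricial}.
So it is already zero in some separable unital subalgebra of $e B e$
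containing the range.
Apply Theorem~\ref{T:Dad} to this restriction and to $f \mapsto f (x_0) e.$
We get points $x_{i, 1}, \ldots, x_{i, N_i} \in O_i \cup \{ x_0 \}$
such that the homomorphism
\begin{equation}\label{Eq:Diag}
f \mapsto \diag \big( \ph_0 (f), \, f (x_{i, 1}) e, \,
            \ldots, \, f (x_{i, N_i}) e \big)
\end{equation}
from $C_0 (O_i)$ to $M_{N_i + 1} (e B e)$
is within~$\ep,$ on $\{ h_i, k_i \} \cup h_i F,$
of a homomorphism with finite dimensional range.

Apply Lemma~\ref{L:Room} with $N = \sum_i N_i,$
and call the resulting projections $r_0$ and~$r_{i, l}.$
Define
\[
\psi (f) = \ph_0 (f)
   + \sum_{g \in G} f (g x_0) \af_g (r_0)
   + \sum_{g \in G} \sum_{i, l} f (g x_{i, l}) \af_g (r_{i, l}).
\]
This is a unital equivariant homomorphism.
The points $g x_0$ are not in~$O_i,$
and $g x_{j, l}$ can be in $O_i$ only if $g = 1$ and $j = i.$
The corner of $B$ cut out by $e + \sum_l r_{i, l}$
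is isomorphic to $M_{N_i + 1} (e B e),$
in such a way that the restriction of $\psi$ to $C_0 (O_i)$
becomes~(\ref{Eq:Diag}).
So there is a homomorphism $\rho_i \colon C_0 (O_i) \to B$
with finite dimensional range which is within $\ep$ of~$\psi$
on $\{ h_i, k_i \} \cup h_i F.$
Let $z_i$ be its spectral projection for the closed unit ball.
The first two estimates in~(\ref{Eq:Hole}) are immediate.
For $f \in F,$ we have
\[
\| \psi (f) z_i - \rho_i (h_i f) z_i \|
 \leq \| z_i - \psi (h_i) z_i \| + \| \psi (h_i f) - \rho_i (h_i f) \|
 < 2 \ep.
\]
Since $\rho_i (h_i f) z_i$ is selfadjoint, the third estimate follows.
This proves the claim.

Letting $\ep \to 0,$ we obtain a unital equivariant homomorphism
$\psi \colon C (E_d) \to B_{\infty}$
and projections $z_i \in B_{\infty}$ which commute with its range
and satisfy $\psi (h_i) z_i = z_i$ and $(1 - z_i) \psi (k_i) = 0.$
All the translates of $h_1, \ldots, h_s$ are mutually orthogonal,
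so the same is true of the translates of $z_1, \ldots, z_s.$
Set $z = \sum_i z_i$ and $y = 1 - \sum_g \af_g (z).$
The equivariant homomorphism $f \mapsto y \psi (f)$
kills all translates of all the~$k_i.$
It therefore factors through $C (Y)$
for a closed invariant set $Y \subset E_d$
which contains no barycenter of a $d$-simplex.
Radial projection maps $Y$ equivariantly to the $(d - 1)$-skeleton of~$E_d,$
which in turn maps equivariantly to~$E_{d - 1}.$
So there is a unital equivariant homomorphism
$\mu \colon C (E_{d - 1}) \to y B_{\infty} y.$
For any $x \in E_{d - 1},$ the formula
\[
f \mapsto \mu (f) + \sum_{g \in G} f (g x) \af_g (z)
\]
now defines a unital equivariant homomorphism
$C (E_{d - 1}) \to B_{\infty}.$

Take the images of the barycentric coordinates of the vertices $1$
in the $d$ copies of~$G,$ and lift them to positive contractions.
For any $\ep > 0,$ this gives $d$ positive contractions in $B$
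satisfying (R1), (R2), and~(R4).
Since $B = A_{\infty} \cap A',$ lifting once more gives
$d$ positive contractions in $A$ which satisfy these conditions
and also (R3) for any given finite set.
Thus $\drc (\af) \leq d - 1.$
\end{proof}

\section{Lie groups of positive dimension}\label{Sec:Lie}

Now let $G$ be a compact Lie group with $\dim (G) > 0,$
and let $H \subset \T \subset G$ be as in Notation~\ref{N:Join}.
Evaluation along an orbit no longer has finite dimensional range.
We replace it with the following maps.

\begin{lem}\label{L:Maps}
Let $d \geq 1,$ let $0 \leq j \leq d,$ and let $y \in E_d.$
There is a continuous equivariant map $h_{j, y} \colon E_d \to E_d$
such that $h_{j, y} \big( \sum_i t_i g_i \big) = g_j y$
whenever $t_j \geq 1 / (d + 1).$
\end{lem}

\begin{proof}
Set $\delta = 1 / (2 d + 2).$
Where $t_j \leq \delta,$ multiply $t_i$ by $\delta - t_j$ for all $i \neq j,$
and then rescale all the weights to have sum~$1.$
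When $t_j = \delta$ the result is the point $g_j$ of the $j$-th copy of~$G.$
Choose a path $\gamma \colon [\delta, 1] \to E_d$
which starts at the point $1$ of that copy
and is equal to $y$ on $[2 \delta, 1].$
Where $t_j \geq \delta,$ take the value to be $g_j \gamma (t_j).$
\end{proof}

\begin{exa}\label{E:Lie}
Let $1 \leq d < \infty$ and let $m = m (G, d).$
We construct
\[
A_n = \Gamma (E_d \times Z_n, \, \End (1 \oplus \eta_n)),
\]
where $G$ now acts trivially on both $Z_n$ and~$\eta_n.$
Use an invariant metric on~$E_d,$ and the maximum metric on products.
Let $Z_1$ be a point and let $\eta_1 = 0.$
Given $Z_n$ and~$\eta_n,$ choose a finite $\frac{1}{n}$-dense set
$S_n \subset E_d \times Z_n.$
For $a \in A_n$ and $x \in E_d,$
let $\pi_n (a) (x)$ be the direct sum of two copies of
\[
\bigoplus_{j = 0}^d \, \bigoplus_{(y, z) \in S_n} a (h_{j, y} (x), \, z).
\]
This defines a unital equivariant homomorphism
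$\pi_n \colon A_n \to C (E_d, \End (R_n)),$
where $R_n$ is a Hilbert space of even dimension with the trivial action.
Define $Z_{n + 1},$ $L_n,$ and $\eta_{n + 1}$ as in Example~\ref{E:Main},
and set $\ph_n (a) = a \oplus (\pi_n (a) \otimes 1_{L_n}).$
Let $\af$ be the action on $A = \varinjlim A_n.$

We also carry out this construction with all the projective spaces
replaced by points.
This gives an action $\af'$ on $A' = \varinjlim C (E_d, M_{r (n)}),$
with every $r (n)$ odd.
\end{exa}

\begin{prp}\label{P:Lie}
The algebras and actions of Example~\ref{E:Lie}
have the following properties.
\begin{enumerate}
\item\label{P:Lie:1}
$A$ and $A'$ are simple unital AH~algebras,
and $A'$ has no dimension growth.
\item\label{P:Lie:2}
$\dr (\af) = \drc (\af) = d.$
\item\label{P:Lie:3}
$\drc (\af') = d.$
\end{enumerate}
\end{prp}

For $G = \T,$ Part~(\ref{P:Lie:3})
is already within reach of the method of~\cite{HP2},
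and we make no claim to it.

\begin{proof}
For every $x \in E_d,$ the points $(h_{j, y} (x), z)$
include a translate of~$S_n,$ and hence are $\frac{1}{n}$-dense.
Simplicity now follows as in Proposition~\ref{P:Main},
and the rest of~(\ref{P:Lie:1}) is clear.
Lemma~\ref{L:Join} gives $\drc (\af) \leq d$ and $\drc (\af') \leq d,$
and Theorem~\ref{T:Lower} gives $\dr (\af) \geq d.$
So (\ref{P:Lie:2}) holds.

We have to show that $\drc (\af') \geq d.$
For a nonempty compact $H$-space~$X,$
let $I (X)$ be the kernel of $R (H) \to K_H^0 (X).$
It is contained in the augmentation ideal $\Z u,$ and $u^2 = 2 u.$
If the action is free, then $X$ maps equivariantly to a sphere
with the antipodal action,
so $I (X)$ contains a power of $u$ and is not zero.
By the exact sequence of the closed cone relative to its base,
$I (X)$ is the image of $K_H^0$ of the open cone over~$X$
under restriction to the vertex.
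The open cone over the join $X * \T$
is the product of the open cone over $X$ and~$\C,$
with $H$ acting on $\C$ by~$\chi.$
The Thom isomorphism therefore gives $I (X * \T) = u I (X) = 2 I (X).$
Since $E_{d - 1} * \T \subset E_d,$ we get
$I (E_d) \subset 2 I (E_{d - 1}).$

Let $x$ generate the infinite cyclic group $I (E_{d - 1}).$
If $\drc (\af') \leq d - 1,$
then Lemmas \ref{L:Join} and~\ref{L:Pass} show that
$x [1] = 0$ in $K_0^H (C (E_d, M_{r (n)}))$ for some~$n.$
This says that $r (n) x \in I (E_d) \subset 2 \Z x,$
which is impossible because $r (n)$ is odd.
\end{proof}

\section{Questions}\label{Sec:Qst}

The line bundles in Example~\ref{E:Main} are the device
used in~\cite{Vi} to produce simple algebras with large stable rank.
We do not know whether large values of $\dr$
require behavior of this kind.

\begin{pbm}
Which values does $\dr$ take for actions of a finite group
on simple separable unital C*-algebras with stable rank one?
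\end{pbm}

The proof of Theorem~\ref{T:AF} uses finite dimensional subalgebras
throughout, although the reason behind it is the vanishing of a $K_1$-group.

\begin{pbm}
Let $A$ be a simple separable unital nuclear Jiang-Su stable C*-algebra
satisfying the Universal Coefficient Theorem,
with $K_1 (A) = 0$ and with $K_0 (A)$ torsion free.
Is $\drc (\af)$ even or infinite
for every action $\af$ of a finite group on~$A$?
\end{pbm}

For Lie groups of positive dimension,
we have not determined all the pairs $(\dr (\af), \drc (\af)),$
since Lemma~\ref{L:Two} uses finiteness of the group.
For more general compact groups there is a different difficulty.
Both of our lower bounds depend on a subgroup of prime order.

\begin{pbm}
Which values do $\dr$ and $\drc$ take for actions
of a torsion free compact group, such as the $p$-adic integers,
on simple separable unital C*-algebras?
\end{pbm}

\end{document}
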